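\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Hyp}{\mathcal H}
\newcommand{\PS}{\textsc{Planar Support}}
\newcommand{\vN}{\mathsf N}
\newcommand{\vW}{\mathsf W}
\newcommand{\vE}{\mathsf E}
\newcommand{\Vlast}{V_{\mathrm{last}}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}
\newcommand{\lft}{{\vdash}}
\newcommand{\rgt}{{\dashv}}

\title{Planar Supports of Hypergraphs:\\ A Single-Exponential Kernel and Tight Bounds on Twins}
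\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\PS{} asks whether a hypergraph with $m$ hyperedges has an $r$-outerplanar support, that is, an $r$-outerplanar graph on its vertices in which all hyperedges are connected. The known problem kernels delete twins and have doubly exponential size. We give a kernel of size $2^{O(mr)}$ and show that, for fixed $r\ge4$, size $2^{o(m)}$ is impossible unless $\mathrm P=\mathrm{NP}$. We also determine how many twins have to be kept in the worst case: the number is $2^{2^{\Theta(mr)}}$ for large $m$ and $4\le r\le 2^{2^{cm}}$, where $c>0$ is a constant. Without a bound on $r$, it outgrows every computable function of $m$. Under a hypothesis of Chen and Flum, the problem is not fixed-parameter tractable with respect to $m$ alone, which answers a question of van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge.
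\end{abstract}

\section{Introduction}

A graph $G$ on the vertex set of a hypergraph $\Hyp$ is called a \emph{support} of $\Hyp$ if $G[e]$ is connected for every hyperedge $e$. One usually wants the support to come from a restricted graph class. The resulting decision problems occur in network design, database theory, and set visualization; see \cite{wfsf,twins} for overviews.

\paragraph{Planar supports.}
Planar supports correspond to subdivision drawings, which represent vertices by faces and hyperedges by connected unions of faces \cite{JP,KKS}. Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge \cite{wfsf} introduced the following parameterized problem.

\medskip\noindent\PS\\
\textit{Input:} An integer $r\ge1$ and a hypergraph $\Hyp$ with $m$ hyperedges.\\
\textit{Question:} Is some $r$-outerplanar graph a support of $\Hyp$?\\
\textit{Parameter:} $m+r$.
\medskip

\noindent
Vertices that lie in the same hyperedges are \emph{twins}. There are at most $2^m$ twin classes, so an instance is large only if some class is large. Let $\psi(m,r)$ be the least size to which all twin classes can be cut down without ever changing the answer. Let $\psi(m)$ be the corresponding number for planar supports of unrestricted outerplanarity.

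\paragraph{Known results.}
Deciding whether there is a planar support is NP-complete \cite{JP}, even for linear $3$-uniform hypergraphs \cite{Devine}. \PS{} is NP-hard for $r=2$ \cite{Buchin}. Using well-formed separator sequences, van Bevern et al.\ \cite{wfsf} proved $\psi(m,r)\le 2^{2^{O(mr^3)}}$ and obtained a problem kernel of that size. The best bound known to us is from their later article \cite{twins}:
\[
\psi(m,r)\le 2^{6r\cdot 2^{m(2r^2+r+1)}\cdot(r+1)^{32r^2+8r}}=2^{2^{O(r^2(m+\log r))}}.
\]
They also showed that twins can be indispensable and, non-constructively, that $\psi(m)$ is finite. In \cite[Section~5]{twins} they ask for better bounds, and whether finding a planar support is fixed-parameter tractable with respect to $m$ alone. For the latter they suggest bounding the treewidth of a suitable support in terms of $m$.

\paragraph{Our contributions.}
We remove one exponential from the size of the kernel. \PS{} has a problem kernel of size $2^{O(mr)}$ and can be solved in $2^{2^{O(mr)}}+O(|\Hyp|)$ time (Theorem~\ref{thm:kernel}). For each fixed $r\ge4$, both bounds are optimal up to the constant in the topmost exponent: the kernel unless $\mathrm P=\mathrm{NP}$, and the running time unless NP has subexponential-time algorithms (Corollary~\ref{cor:opt}).

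The new kernel is not obtained by deleting twins, and it cannot be. We prove that
\[
\psi(m,r)=2^{2^{\Theta(mr)}}\qquad\text{for large $m$ and } 4\le r\le 2^{2^{cm}}
\]
(Theorems~\ref{thm:kernel} and~\ref{thm:twins}). Some restriction on $r$ is needed at both ends. We have $\psi(m,1)\le2^{O(m)}$ (Theorem~\ref{thm:outer}), and $\psi(m,r)=\psi(m)$ once $r\ge2^m\psi(m)$. Our lower bounds do not cover $r=2$ and $r=3$.

Finally, we show that the parameter $r$ cannot be dropped. Neither $\psi(m)$ nor the treewidth needed for a planar support is bounded by a computable function of $m$ (Theorem~\ref{thm:uncomp}). This is unconditional. Moreover, fixed-parameter tractability with respect to $m$ would make deterministic and nondeterministic time coincide, up to polynomials, for all large enough time bounds (Theorem~\ref{thm:nofpt}).

The upper bounds come from a context-free grammar for supports, which takes the place of separator sequences (Section~\ref{sec:kernel}). The lower bounds come from one structural result: few hyperedges can force every planar support to spell out a computation of a Turing machine with a stack. We state it in Section~\ref{sec:machines}, apply it in Section~\ref{sec:app}, and prove it in Section~\ref{sec:cons}.

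\section{Preliminaries}

\paragraph{Graphs.}
We regard the empty graph as connected. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. The \emph{layers} $L_1,L_2,\dots$ of a plane graph arise by repeatedly removing all vertices of the outer face. A graph is \emph{$r$-outerplanar} if it has an embedding with at most $r$ layers; this property is inherited by subgraphs. A vertex at distance $d$ from $L_1$ lies in one of the first $d+1$ layers.

\paragraph{Hypergraphs.}
The \emph{size} $|\Hyp|$ is the number of vertices plus the sum of the sizes of the hyperedges $e_1,\dots,e_m$, where $m\ge1$. Empty, singleton, and repeated hyperedges are harmless and allowed. The \emph{type} of a vertex $v$ is $\{i\mid v\in e_i\}$. A \emph{reduct} of $\Hyp$ is obtained by deleting vertices while keeping at least one of each type.

\begin{observation}\label{obs:leaf}
If a reduct of $\Hyp$ has a planar or $r$-outerplanar support, then so does $\Hyp$.
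\end{observation}

\noindent
Indeed, attach each missing vertex as a leaf to a twin $v$. If $v\in L_i$, draw the leaf in the outer face of the graph that remains after removing the first $i-1$ layers.

Thus $\psi(m,r)$ is the least $k$ with the following property: if a hypergraph with at most $m$ hyperedges has an $r$-outerplanar support, then so does a reduct with at most $k$ vertices of each type. The number $\psi(m)$ is defined in the same way for planar supports.

\paragraph{Parameterized complexity.}
A problem with parameter $k$ is \emph{fixed-parameter tractable} if instances $I$ can be decided in $f(k)|I|^{O(1)}$ time for a computable $f$. A \emph{problem kernel} of size $g(k)$ is a polynomial-time reduction of the problem to itself whose output has size at most $g(k)$. Logarithms are to base two.

\section{Contour words and a problem kernel for Planar Support}\label{sec:kernel}

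Fix $\Hyp$ and $r$. Let $\mathcal T$ be the set of types in $\Hyp$, and let $n_t$ be the number of vertices of type $t$. We encode supports by walking around a spanning tree, an idea that goes back to Mullin \cite{Mullin}.

\begin{definition}[Contour word]
A word $w$ over $\mathcal T\cup\{\uparrow,\langle,\rangle\}$ is read from left to right, while maintaining an initially empty list of vertices.
\begin{itemize}
\item A letter $t\in\mathcal T$ creates a vertex of type $t$, joins it to the last vertex of the list (if any), and appends it to the list.
\item The letter $\uparrow$ removes the last vertex from the list.
\item A matching pair of brackets creates an edge between the two vertices that are last in the list when these brackets are read.
\end{itemize}
We call $w$ a \emph{contour word} if its brackets are balanced and the list never has more than $r$ entries, is nonempty whenever $\uparrow$ or a bracket is read, and is empty at the end. The resulting graph, without loops and parallel edges, is $G(w)$. The word is \emph{good} if, for every $i$, the vertices whose type contains $i$ induce a connected subgraph of $G(w)$.
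\end{definition}

The graph $G(w)$ has a crossing-free \emph{standard drawing}. Place the letters at abscissae $1,2,\dots$. Draw a vertex in list position $d$ as a horizontal segment at height $r+1-d$, from its creation to its removal. Draw the edge created together with it vertically. For a pair of brackets, go straight down from both vertices to height $0$ and connect the two points by a semicircle below.

\begin{lemma}\label{lem:word}
A graph whose vertices have types in $\mathcal T$ is $r$-outerplanar if and only if it is a spanning subgraph of $G(w)$ for some contour word $w$.
\end{lemma}

\begin{proof}
In the standard drawing, the vertices in list position $1$ lie on the outer face, and every vertex is at distance at most $r-1$ from one of them. Contracting the segments shows that $G(w)$ is $r$-outerplanar.

Conversely, embed $G$ with at most $r$ layers. Every vertex of $L_i$, $i\ge2$, shares an inner face with a vertex of $L_{i-1}$. In each inner face, join a boundary vertex of least layer to all other boundary vertices. Add a vertex $z$ in the outer face and join it to $L_1$. After deleting parallel edges we have a plane graph $G^+$ in which all vertices are at distance at most $r$ from $z$.

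Walk around a breadth-first search tree of $G^+$, starting at its root $z$. Write the type of a vertex when entering it from its parent, $\uparrow$ when returning to the parent, and $\langle$ and $\rangle$ when passing the first and the second end of a non-tree edge. The non-tree edges avoid $z$. They are non-crossing chords of the disk obtained by cutting the sphere along the tree, so the two brackets of each edge match. Hence we obtain a contour word $w$ with $G(w)=G^+-z$.
\end{proof}

Call a word \emph{feasible} if it contains each $t\in\mathcal T$ at least once and at most $n_t$ times. By Lemma~\ref{lem:word} and Observation~\ref{obs:leaf}, $\Hyp$ has an $r$-outerplanar support if and only if there is a feasible good contour word $w$. In that case $G(w)$ is a support of a reduct.

The next proof uses a variant of the separator signatures of \cite{wfsf}. We count them through non-crossing partitions, as Dorn et al.\ \cite{Dorn} do for dynamic programming.

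\begin{lemma}\label{lem:grammar}
In $2^{O(mr)}$ time one can compute a context-free grammar that generates exactly the good contour words. Each rule has at most two nonterminals and at most one letter from $\mathcal T$ on its right side.
\end{lemma}

\begin{proof}
A \emph{piece} $(P,u)$ consists of a list $P$ of at most $r$ typed vertices and a word $u$ with balanced brackets that can be read starting from $P$. That is, the list never exceeds $r$ entries and is nonempty whenever $\uparrow$ or a bracket is read. Let $Q$ be the final list. The graph of the piece consists of $P$ and the vertices and edges created by $u$. The entries of $P$ are its \emph{left ports} and those of $Q$ its \emph{right ports}; a vertex in both lists gives two ports.

The \emph{signature} of the piece records the type sequences of $P$ and $Q$. For each $i\le m$, it also records the following about the subgraph induced by the vertices whose type contains $i$:
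\begin{itemize}
\item the partition of the ports in this subgraph according to its components, and
\item whether it has zero, one, or more components without a port.
\end{itemize}
The standard drawing of a piece lies in a vertical strip, with the ports on its two boundary lines. Hence each partition is non-crossing when $P$ is listed forwards and then $Q$ backwards. There are at most $4^{2r}$ non-crossing partitions of a given sequence of at most $2r$ points. So there are at most
\[
(r+1)^2\cdot2^{2mr}\cdot(3\cdot4^{2r})^m=2^{O(mr)}
\]
candidates for signatures. These are our nonterminals.

If $(P,u)$ ends with the list $Q$, then the signature of $(P,uu')$ is determined by those of $(P,u)$ and $(Q,u')$: identify the two sets of ports given by $Q$, merge the parts that meet, and count the parts that are left without a port. If $P$ and $Q$ are nonempty, then the signature of $(P,\langle u\rangle)$ is determined by that of $(P,u)$: add an edge between the last left port and the last right port. Introduce a rule $\sigma\to\sigma'\sigma''$ or $\sigma\to\langle\sigma'\rangle$ whenever these operations lead from candidates to a candidate $\sigma$. Add $\sigma\to u$ for each piece $(P,u)$ with $|u|\le1$ and signature $\sigma$.

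Every longer piece arises from shorter ones by one of the two operations. By induction, $\sigma$ therefore derives exactly the words of the pieces with signature $\sigma$. Finally, let a start symbol produce each candidate that has no ports and at most one component for every $i$.
\end{proof}

Consider the following problem: given a context-free grammar and, in binary, lower and upper bounds on the numbers of occurrences of some letters, does the grammar generate a word within the bounds? This problem is in NP. Indeed, the letter counts of the generated words are described by an existential Presburger formula computable in polynomial time \cite{VSS}, and satisfiability of such formulas is in NP \cite{Papa}.

\begin{theorem}\label{thm:kernel}
\PS{} has a problem kernel of size $2^{O(mr)}$ and can be solved in $2^{2^{O(mr)}}+O(|\Hyp|)$ time. Moreover, $\psi(m,r)\le2^{2^{O(mr)}}$.
\end{theorem}

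\begin{proof}
Let $K=2^{O(mr)}$ be the number of nonterminals in Lemma~\ref{lem:grammar}. For a yes-instance, choose a feasible good contour word whose derivation tree has the fewest nodes. Label each nonterminal node by its nonterminal and by the set of types occurring below it. No label repeats on a path from the root, since otherwise we could replace the upper subtree by the lower one and remain feasible. The sets along such a path form a chain, so the path has at most $K(2^m+1)$ nonterminal nodes. The word thus has at most $\Psi:=2^{K(2^m+1)}$ letters from $\mathcal T$. This proves the bound on $\psi(m,r)$.

We may therefore replace each $n_t$ by $\min\{n_t,\Psi\}$. The grammar and these numbers form an equivalent instance of the NP problem above, with $2^{O(mr)}$ bits. The twin classes can be found in linear time by partition refinement \cite{HPV}. Solving the new instance by brute force gives the running time.

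For the kernel, return the input if $|\Hyp|\le2^{mr}$. Otherwise the new instance can be computed in time polynomial in $|\Hyp|$. As in \cite{BTY}, we then reduce it in polynomial time back to the original problem, which is NP-hard \cite{Buchin}. The result has size $2^{O(mr)}$.
\end{proof}

\section{Computations in planar supports}\label{sec:machines}

We now state the structural result behind the lower bounds. Our machines are a form of the auxiliary pushdown automata of Cook \cite{Cook}.

\begin{definition}[Machine]
A \emph{machine} $M$ of \emph{word size} $b$ has finitely many states, among them an initial and an accepting one. It works with a stack over $\{0,1\}$ and one head on a tape of $h\ge2$ cells, each holding a string from $\{0,1\}^b$. The number $h$ is not part of $M$. The \emph{place} of a cell is \emph{first}, \emph{inner}, or \emph{last}.

The machine has $|M|$ \emph{instructions}. Each consists of a source state, a target state, a partial function giving the new content of the scanned cell from its old content and its place, a head move in $\{-1,0,1\}$, and a stack action (none, push $a$, or pop $a$, for $a\in\{0,1\}$). It can be executed in its source state if the function is defined, the head stays on the tape, and the symbol to be popped, if any, is on top.

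A \emph{run} starts in the initial state, with an all-zero tape, the head on the first cell, and an empty stack. It executes at least one instruction and ends in the accepting state with an empty stack.
\end{definition}

\begin{definition}[Tableau]
The \emph{tableau} of a run with $k$ steps on $h$ cells has $h$ rows and $\ell=4k+2$ columns. Row $i$ has the \emph{row letter} $(i\bmod4,\text{ place of cell }i)$. The \emph{column letters} are, in order, $\lft$, then $(\iota,1),\dots,(\iota,4)$ for each executed instruction $\iota$, and finally $\rgt$. Columns $(\iota,1)$ and $(\iota,2)$ show the tape before the step, columns $(\iota,3)$ and $(\iota,4)$ show it afterwards, and $\lft$ and $\rgt$ show the initial and the final tape.

An entry in row $i$ is a tuple $(x,y,c,g,g^-,g^+)$. Here $x$ and $y$ are the row and column letter, $c$ is the content of cell $i$, and the bits $g,g^-,g^+$ tell whether the head is on cell $i$, $i-1$, $i+1$, respectively. A column \emph{pushes} or \emph{pops} $a$ if its letter is $(\iota,2)$ and $\iota$ does so. All other columns are \emph{idle}.
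\end{definition}

A \emph{tile} is any tuple of this format that satisfies the following conditions, as all tableau entries do.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item If the place is first, then $g^-=0$. If it is last, then $g^+=0$.
\item If $y=\lft$, then $c$ is all-zero, and $g=1$ exactly if the place is first.
\item If $y=(\iota,2)$ and $g=1$, then the function of $\iota$ is defined on $c$ and the place, and the move of $\iota$ does not leave the tape.
\end{enumerate}
The \emph{labels} of $M$ are its $O(2^b|M|)$ tiles and six further symbols $\vN,\vW,\vE,\mathsf S_0,\mathsf S_1,\mathsf S_*$. The \emph{inventory} of a run is the multiset consisting of its tableau entries, one copy each of $\vN,\vW,\vE$, one $\mathsf S_a$ for each column that pushes or pops $a$, and one $\mathsf S_*$ for each idle column.

A multiset of labels is \emph{admissible} if it contains each of $\vN,\vW,\vE$ exactly once, at least one of $\mathsf S_0,\mathsf S_1,\mathsf S_*$, and at least one tile of each of four kinds: with place first, with place last, with letter $\lft$, and with letter $\rgt$. Inventories are admissible.

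\begin{theorem}\label{thm:sim}
Given a machine $M$ of word size $b$, one can compute $O(b+|M|)$ sets of labels, in time polynomial in $2^b|M|$, such that the following holds. For a multiset $\nu$ of labels, let $\Hyp_\nu$ have one vertex for each element of $\nu$ and, for each of the sets, a hyperedge consisting of the vertices with a label in that set.
\begin{enumerate}[label=(\roman*)]
\item If $\nu$ is the inventory of a run on $h$ cells, then $\Hyp_\nu$ has an $(h+2)$-outerplanar support.
\item If $\nu$ is admissible and $\Hyp_\nu$ has a planar support $G$, then $M$ has a run whose tableau contains exactly the tiles that occur in $\nu$, each at most as often as in $\nu$. If this tableau has $h$ rows and $\ell$ columns, then $G$ has treewidth at least $\min\{h,\ell\}-1$.
\item If $\nu$ is admissible, then every reduct of $\Hyp_\nu$ equals $\Hyp_{\nu'}$ for an admissible $\nu'$.
\end{enumerate}
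\end{theorem}

The closest result we know is due to Kontchakov, Nenov, Pratt-Hartmann, and Zakharyaschev \cite{KNPZ}. They prove that quantifier-free formulas about the connectedness of Boolean combinations of plane regions have an undecidable satisfiability problem. Using planarity to rule out contacts, and coloring components cyclically so that they spell a word, are ideas found there. Uncomputability of $\psi(m)$ might also be extractable from their reduction. We give a different construction because we need to control the numbers of hyperedges, layers, and twins simultaneously.

\section{Application: Lower bounds for Planar Support}\label{sec:app}

\subsection{The number of twins}

\begin{lemma}\label{lem:long}
Let $b\ge1$, $0\le k<2^b$, and $D:=2^{b2^k}-1$. There is a machine of word size $b$ with $O(1)$ instructions that has a run on $2^k+1$ cells and all of whose runs have at least $2^D$ steps.
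\end{lemma}

\begin{proof}
The machine first verifies that $h-1=2^k$. While more than one of the cells $2,\dots,h$ is unmarked, it marks every second unmarked one and increments the first cell. It gets stuck if the number of unmarked cells was odd or if the first cell overflows. Then it checks that the first cell holds $k$, and erases the marks.

Next it uses cells $2,\dots,h$ as a counter in base $2^b$ with values $0,\dots,D$, and executes the following procedure. If the counter equals $D$, return. Otherwise increment the counter, call the procedure twice, decrement the counter, and return. For each pending call, one stack bit records whether it is the first or the second. The machine accepts on returning with counter value $0$. The recursion tree has $2^D$ leaves. An operation on a single cell takes one instruction, so $O(1)$ instructions suffice.
\end{proof}

\begin{theorem}\label{thm:twins}
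There is a constant $c>0$ such that $\psi(m,r)\ge2^{2^{cmr}}$ for all sufficiently large $m$ and all $r$ with $4\le r\le2^{2^{cm}}$.
\end{theorem}

\begin{proof}
For some constant $c_1>0$ and all large $m$, we can choose $b\ge c_1m$ so that Theorem~\ref{thm:sim} yields at most $m$ hyperedges for the machines of Lemma~\ref{lem:long}. Let $c:=c_1/16$ and $k:=\lfloor\log(r-3)\rfloor$. Then $k<2^b$ and $r/8\le2^k\le r-3$.

Let $\nu$ be the inventory of a run on $2^k+1$ cells. By part (i) of the theorem, $\Hyp_\nu$ has an $r$-outerplanar support. By (ii) and (iii), every reduct with a planar support has at least $2^D$ vertices, and so at least $2^{D-m}$ vertices of one type. Finally, $D-m\ge2^{c_1mr/8}-1-m\ge2^{cmr}$ for large $m$.
\end{proof}

\subsection{Kernel size and running time}

Deciding whether a connected cubic graph has a Hamiltonian cycle is NP-complete \cite{GJT}.

\begin{theorem}\label{thm:ham}
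Given a connected cubic graph $F$ with $q$ vertices, one can compute in polynomial time a hypergraph with $O(\log q)$ hyperedges that has a $4$-outerplanar support if $F$ is Hamiltonian and no planar support otherwise.
\end{theorem}

\begin{proof}
Let $V(F)=\{0,\dots,q-1\}$ and $b:=\lceil\log q\rceil$. The head of our machine stays on the first cell, which holds a vertex $v$. The initial state is \emph{free}, and there are nine instructions:
\begin{itemize}
\item from \emph{free} to \emph{move}, push $0$;
\item from \emph{count} to \emph{move}, push $1$ (call this instruction $\iota^*$);
\item from \emph{move} to \emph{back}, replace $v$ by its first, second, or third neighbor;
\item from \emph{back} to \emph{free}, pop $0$; from \emph{back} to \emph{count}, pop $1$;
\item from \emph{free} to \emph{count}, and from \emph{count} to the accepting state, both only if $v=0$.
\end{itemize}
A run thus follows two closed walks starting at vertex $0$. It executes $\iota^*$ at $v$ each time the second walk leaves $v$.

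On two cells, the tiles of a step depend only on the instruction and on $v$. Let $\Theta$ consist of the tiles of all such steps and of the columns $\lft$ and $\rgt$ for $v=0$. Let $\tau_v\in\Theta$ be the tile in the first row with letter $(\iota^*,2)$ and content $v$. Let $\nu$ contain $\vN,\vW,\vE$ and each $\tau_v$ once, and $100q$ copies of each of $\mathsf S_0,\mathsf S_1,\mathsf S_*$ and the remaining tiles of $\Theta$. We output $\Hyp_\nu$.

Suppose that $F$ is Hamiltonian. Let the first walk traverse each edge once in each direction, and let the second walk be a Hamiltonian cycle. On two cells, this run has $12q+2$ steps, uses all of $\Theta$, and uses each $\tau_v$ once. Its inventory therefore defines a reduct of $\Hyp_\nu$. By Theorem~\ref{thm:sim}(i) and Observation~\ref{obs:leaf}, $\Hyp_\nu$ has a $4$-outerplanar support.

Conversely, a planar support yields, by Theorem~\ref{thm:sim}(ii), a run that uses each $\tau_v$ exactly once. Its second walk is a Hamiltonian cycle.
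\end{proof}

The next step is the one used by Cygan, Pilipczuk, and Pilipczuk \cite{CPP} for \textsc{Edge Clique Cover}. It does not rely on the Exponential Time Hypothesis (for whose status see \cite{SH}).

\begin{corollary}\label{cor:opt}
Fix $r\ge4$. \PS{} has no problem kernel of size $2^{o(m)}$ unless $\mathrm P=\mathrm{NP}$. It cannot be solved in $2^{2^{o(m)}}|\Hyp|^{O(1)}$ time unless every problem in NP can be solved in $2^{q^{o(1)}}$ time on inputs of length $q$.
\end{corollary}

\begin{proof}
The second claim is immediate from Theorem~\ref{thm:ham}. For the first, apply that theorem and then the kernel. Since \PS{} is in NP, the result can be reduced to the Hamiltonicity of a connected cubic graph with $q^{o(1)}$ vertices. For large $q$, this graph is smaller than the one we started with. Repeating the process decides Hamiltonicity in polynomial time.
\end{proof}

\subsection{The number of hyperedges alone}

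\begin{theorem}\label{thm:uncomp}
Let $g\colon\mathbb N\to\mathbb N$ be computable. For all sufficiently large $m$, there is a hypergraph with at most $m$ hyperedges that has a planar support and such that every planar support of each of its reducts has treewidth greater than $g(m)$. Moreover, $\psi(m)>g(m)$ for all sufficiently large $m$.
\end{theorem}

\begin{proof}
There is a deterministic Turing machine with a binary tape and $O_g(\log m)$ states that, started on the empty tape, writes $m$, computes $g(m)$, visits more than $2^mg(m)+1$ cells, and accepts. View it as a machine of word size $1$ that ignores its stack. It has a run on sufficiently many cells; let $\nu$ be its inventory. For large $m$, the hypergraph $\Hyp_\nu$ has at most $m$ hyperedges, and it has a planar support by Theorem~\ref{thm:sim}(i).

Every run of the machine performs the same computation, so both dimensions of its tableau exceed $2^mg(m)+1$. By (ii) and (iii), every planar support of a reduct has treewidth greater than $2^mg(m)$. In particular, it has more than $g(m)$ vertices of one type.
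\end{proof}

The treewidth bound also applies to the representative supports of \cite{wfsf,twins}, because these extend to supports by adding leaves.

\begin{theorem}\label{thm:nofpt}
Suppose that the existence of a planar support can be decided in $f(m)|\Hyp|^{O(1)}$ time for a nondecreasing computable $f$. Then $\mathrm{DTIME}(T^{O(1)})=\mathrm{NTIME}(T^{O(1)})$ for every time-constructible $T$ with $T(q)\ge2^q+f(q^2)$.
\end{theorem}

\begin{proof}
Let $A\in\mathrm{NTIME}(T^{O(1)})$, and let $w$ be an input of length $q$. Construct a machine of word size $1$ with $O(q)$ instructions that writes $w$ and simulates a fixed nondeterministic machine for $A$. If $w\notin A$, it has no run. If $w\in A$, it has a run whose inventory has at most $T':=T(q)^{O(1)}$ elements.

There are $O(q)$ labels. For each set $\Theta$ of labels, let $\nu_\Theta$ contain $\vN,\vW,\vE$ once and every other label of $\Theta$ exactly $T'$ times. We claim that $w\in A$ if and only if $\Hyp_{\nu_\Theta}$ has a planar support for some admissible $\nu_\Theta$. If $w\in A$, take the labels of the above inventory as $\Theta$, and use Theorem~\ref{thm:sim}(i) and Observation~\ref{obs:leaf}. The converse is Theorem~\ref{thm:sim}(ii). Testing all $\Theta$ takes $2^{O(q)}f(O(q))\,T(q)^{O(1)}=T(q)^{O(1)}$ time.
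\end{proof}

Chen and Flum \cite{CF} introduced the hypothesis that these two classes differ for all increasing time-constructible $T$, in order to rule out a fixed-parameter algorithm for a halting problem. Under it, finding a planar support is not fixed-parameter tractable with respect to $m$. Some hypothesis is unavoidable here, since the problem is in NP.

\section{Constructing the hyperedges}\label{sec:cons}

This section proves Theorem~\ref{thm:sim}. The intended support is the tableau itself, drawn as a grid, with the pushes and pops joined by arcs below it.

Every letter has a \emph{phase} in $\mathbb Z_4$. The phase of a row letter is its first component. The phases of $\lft$, $(\iota,j)$, and $\rgt$ are $1$, $j+1$, and $2$. For row letters, write $x'\to x$ if the place of $x'$ is not last, that of $x$ is not first, and the phase increases by one. For column letters, write
\begin{itemize}
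\item $(\iota,j)\to(\iota,j+1)$ for $j\le3$;
\item $(\iota,4)\to(\iota',1)$ if the target state of $\iota$ is the source state of $\iota'$;
\item $\lft\to(\iota,1)$ if the source state of $\iota$ is initial, and $(\iota,4)\to\rgt$ if its target state is accepting.
\end{itemize}
In all cases, $\to$ increases the phase by one. Only one row letter has place first; its phase is $1$.

For a tile, let $\tin:=(c,g)\in\{0,1\}^{b+1}$. Let $\tout:=\tin$ unless $y=(\iota,2)$. In that case let $\tout:=(c',g')$, where $c'$ is the content written by $\iota$ if $g=1$ and $c'=c$ otherwise, and $g'$ is $g^-$, $g$, or $g^+$ according as $\iota$ moves by $1$, $0$, or $-1$. In a tableau, $\tout$ of each entry equals $\tin$ of its right neighbor.

We describe sets of labels by the vertices that carry them.
\begin{itemize}
\item $Z$ is the set of all tile vertices. $S_0,S_1,S_*$ are the vertices labeled $\mathsf S_0,\mathsf S_1,\mathsf S_*$, and $S$ is their union.
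\item $V_x$ and $V_y$ are the vertices with row letter $x$ and column letter $y$, and $\Vlast$ those with place last.
\item $V^{p,q}$ are the vertices with row phase $p$ and column phase $q$. A dot stands for any phase.
\item $U_a$, $D_a$, and $I$ are the vertices whose column letter pushes $a$, pops $a$, and is idle, respectively.
\item $A$ are the vertices with a letter $(\iota,3)$ where $\iota$ pushes, and $B$ those with a letter $(\iota,1)$ where $\iota$ pops.
\end{itemize}

\begin{construction}\label{cons}
We use the following $O(b+|M|)$ hyperedges.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $\{\vN,\vW\}$, $\{\vN,\vE\}$, $\{\vW,\vE\}$, $S$, $S\cup\{\vW\}$, $S\cup\{\vE\}$, and $Z$.
\item $V_y\cup\{\vN\}$ and $V_y\cup S$ for each column letter $y$; $V_x\cup\{\vW\}$ and $V_x\cup\{\vE\}$ for each row letter $x$.
\item $V_{\lft}\cup\{\vW\}$ and $V_{\rgt}\cup\{\vE\}$; $V_x\cup\{\vN\}$ if $x$ has place first; $V_x\cup S$ if $x$ has place last.
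\item For each $y\ne\lft$ and each $x$ whose place is not first,
\[
\{\vN\}\cup\bigcup_{y'\to y}V_{y'}\cup(V_y\cap\Vlast)
\qquad\text{and}\qquad
\{\vW\}\cup\bigcup_{x'\to x}V_{x'}\cup(V_x\cap V_{\rgt}).
\]
\item For all $p,q\in\mathbb Z_4$, $\beta\in\{0,1\}$, $1\le k\le b+1$, $P\in\{\{\vN\},S\}$, and $P'\in\{\{\vW\},\{\vE\}\}$,
\begin{align*}
&P\cup\{\vW\}\cup V^{\cdot,q-2}\cup\{v\in V^{p,q-1}\mid\tout(v)_k=\beta\}\cup\{v\in V^{p,q}\mid\tin(v)_k=\beta\},\\
&P'\cup\{\vN\}\cup V^{p-2,\cdot}\cup\{v\in V^{p-1,q}\mid g(v)=\beta\}\cup\{v\in V^{p,q}\mid g^-(v)=\beta\},\\
&P'\cup S\cup V^{p+2,\cdot}\cup\{v\in V^{p+1,q}\mid g(v)=\beta\}\cup\{v\in V^{p,q}\mid g^+(v)=\beta\}.
\end{align*}
In each line, the first three sets form the \emph{backbone}, the fourth contains the \emph{witnesses}, and the fifth contains the \emph{claimants}.
\item For $a\in\{0,1\}$, \ $\{\vN\}\cup U_a\cup S_a\cup(D_a\cap\Vlast)$ \ and \ $\{\vN\}\cup D_a\cup S_a\cup(U_a\cap\Vlast)$.
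\item $\{\vN,\vW\}\cup A\cup S_*\cup(I\cap\Vlast)$ \ and \ $\{\vN,\vE\}\cup B\cup S_*\cup(I\cap\Vlast)$.
\end{enumerate}
\end{construction}

\subsection{From a run to a support}

\begin{lemma}\label{lem:complete}
If $\nu$ is the inventory of a run on $h$ cells, then $\Hyp_\nu$ has an $(h+2)$-outerplanar support.
\end{lemma}

\begin{proof}
Take the grid graph on the tableau entries, and extend it by a bottom row $s_1,\dots,s_\ell$. Label $s_j$ by $\mathsf S_a$ if column $j$ pushes or pops $a$, and by $\mathsf S_*$ otherwise. Whenever the symbol pushed in column $j$ is popped in column $k$, add the edges $s_js_k$ and $s_{j-1}s_{k+1}$ below the grid. They do not cross, because these pairs are properly nested and non-idle columns are at least four apart. Join $\vN$ to the top row, $\vW$ to the left end of each of the $h+1$ rows, and $\vE$ to each right end. Add the triangle $\vN\vW\vE$ as the outer face. Every vertex is at distance at most $h+1$ from $\vN$, so this plane graph is $(h+2)$-outerplanar.

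The hyperedges (H1)--(H3) are clearly connected. In (H4), each vertex of the last set is adjacent to the whole preceding column or row, which lies in the hyperedge and is attached to $\vN$ or $\vW$.

In the first line of (H5), the backbone is connected. The left neighbor of a witness is in the backbone, and the left neighbor of a claimant is a witness or $\vW$. The other two lines are the same with upper and lower neighbors.

In the first hyperedge of (H6), the push columns are attached to $\vN$, and the edges $s_js_k$ connect the rest to them. The second is symmetric.

For the first hyperedge of (H7), walk to the left from any $s_i\in S_*$. On meeting a pop column $k$, jump from $s_{k+1}$ to $s_{j-1}$, where $j$ is its push column. The walk stays in $S_*$. It reaches either $s_1$, which is adjacent to $\vW$, or the vertex $s_{j+1}$ for a push column $j$, which is joined to $\vN$ through $A$. Every vertex of $I\cap\Vlast$ has a neighbor in $S_*$. The second hyperedge is symmetric.
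\end{proof}

\subsection{From a support to a run}

Let $\nu$ be admissible, and let $G$ be a plane support of $\Hyp_\nu$. From now on, a \emph{column} is the vertex set of a component of some $G[V_y]$, and a \emph{row} is that of a component of some $G[V_x]$. The columns partition $Z$, and so do the rows. By (H2), every column is adjacent to $\vN$ and $S$, and every row is adjacent to $\vW$ and $\vE$.

\begin{lemma}\label{lem:grid}
The columns and rows can be numbered so that adjacency among $\vW$, $\vE$, and the columns forms exactly the cycle $\vW,C_1,\dots,C_\ell,\vE$, and adjacency among $\vN$, $S$, and the rows forms exactly the path $\vN,R_1,\dots,R_h,S$. Every \emph{field} $F_{i,j}:=R_i\cap C_j$ is nonempty.
\end{lemma}

\begin{proof}
All nodes of the first adjacency graph are adjacent to $\vN$ and to the connected set $S$. A node of degree three would thus give a $K_{3,3}$ minor. The columns induce a connected subgraph, because $Z$ is a hyperedge. Each of $\vW$ and $\vE$ is adjacent to a column, and they are adjacent to each other. Hence the graph is connected, has maximum degree two, and has a cycle through the edge $\vW\vE$. So it is this cycle.

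All nodes of the second graph are adjacent to $\vW$ and $\vE$, so its maximum degree is also at most two. It has no cycle, as a cycle together with the edge $\vW\vE$ would give a $K_5$ minor. The rows induce a connected subgraph to which both $\vN$ and $S$ are adjacent. So the graph is a path with ends $\vN$ and $S$.

A column is connected and meets $R_1$ and $R_h$. It therefore meets all rows.
\end{proof}

Let $x_i$ be the letter of $R_i$ and $y_j$ that of $C_j$.

\begin{lemma}\label{lem:letters}
We have $h,\ell\ge2$ and $\lft=y_1\to y_2\to\dots\to y_\ell=\rgt$. The letter $x_i$ is the letter of row $i$ in a tableau with $h$ rows.
\end{lemma}

\begin{proof}
By (H3) and admissibility, $V_{\lft}=C_1$, $V_{\rgt}=C_\ell$, $\Vlast=R_h$, and $R_1$ is the only row with place first. In particular $h,\ell\ge2$. So $R_h$ is not adjacent to $\vN$, and $C_\ell$ is not adjacent to $\vW$.

Let $j\ge2$. In the hyperedge (H4) for $y_j$, follow a path from $F_{h,j}$ to $\vN$. The first vertex outside $F_{h,j}$ is not $\vN$, so it lies in a column adjacent to $C_j$ whose letter $y'$ satisfies $y'\to y_j$. We show by downward induction on $j$ that this column is $C_{j-1}$. For $j=\ell$ there is no other choice. For $j<\ell$ we already know $y_j\to y_{j+1}$. Then the phases of $y'$ and $y_{j+1}$ differ by two, which excludes $C_{j+1}$.

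The same argument, with $F_{i,\ell}$ and $\vW$, gives $x_1\to\dots\to x_h$.
\end{proof}

Thus the column letters describe a sequence of instructions leading from the initial to the accepting state. It remains to check the tape and the stack.

\begin{lemma}\label{lem:tape}
All vertices of a field carry the same tile. If the stack is ignored, the sequence of instructions can be executed on $h$ cells, and these tiles form its tableau.
\end{lemma}

\begin{proof}
Let $v\in F_{i,j}$ with $j\ge2$, and let $1\le k\le b+1$. We claim that $\tin(v)_k=\tout(v')_k$ for some $v'\in F_{i,j-1}$. As $h\ge2$, one of $\{\vN\}$ and $S$ is not adjacent to $R_i$; call it $P$. Take the hyperedge in the first line of (H5) that has this $P$ and this $k$ and in which $v$ is a claimant. In it, follow a path from $v$ to $\vW$, and let $v'$ be the first vertex that is not a claimant.

Adjacent rows have different phases, and so do adjacent columns. Hence all vertices before $v'$ lie in $F_{i,j}$. The backbone has no neighbor there, by the choice of $P$, because $j\ge2$, and because the columns next to $C_j$ have phases $q\pm1$. So $v'$ is a witness. Its phases place it in $F_{i,j-1}$, which proves the claim.

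Use the other two lines of (H5) in the same way, with $P'$ not adjacent to $C_j$. For every $j$ and $v\in F_{i,j}$, this shows that $g^-(v)=g(v')$ for some $v'\in F_{i-1,j}$ if $i>1$, and that $g^+(v)=g(v')$ for some $v'\in F_{i+1,j}$ if $i<h$.

Now proceed by induction on $j$. For $j=1$, condition (T2) says that $\tin$ describes the initial tape. For $j\ge2$, each field of $C_{j-1}$ carries a single tile. By the claim, $\tin$ is constant on $F_{i,j}$ and equals $\tout$ of $F_{i,j-1}$. In both cases $g$ is constant on each field of $C_j$. The previous paragraph and (T1) then show that $g^-$ and $g^+$ are constant and correct. So column $j$ shows the tape and head position reached so far. If $y_j=(\iota,2)$, then (T3) ensures that $\iota$ can be executed, and $\tout$ describes the result.
\end{proof}

\begin{lemma}\label{lem:stack}
The non-idle columns can be partitioned into properly nested pairs, each consisting of a column that pushes a symbol and a later column that pops the same symbol.
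\end{lemma}

\begin{proof}
Contract each column to a vertex. The set $S$ is connected and disjoint from the induced cycle $\vW,C_1,\dots,C_\ell,\vE$. Hence, on the sphere, the subgraph $G'$ induced by $S$ and this cycle lies in a closed disk bounded by the cycle. Two disjoint connected subgraphs of $G'$ therefore cannot \emph{interleave}, that is, contain four vertices of the cycle in alternating order.

For $a\in\{0,1\}$, consider the subgraph of $G'$ induced by $S_a$ and the columns that push or pop $a$. Call those of its components that contain a column \emph{blocks}. Every block has at least two columns. Indeed, let $C_j$ pop $a$, and follow a path from $F_{h,j}$ to $\vN$ in the first hyperedge of (H6). Since $\vN$ is not adjacent to $S\cup R_h$, the path first meets a column that pushes $a$. This column is in the block of $C_j$. The argument for push columns is symmetric.

Call a block \emph{proper} if its columns are exactly one push column and one later pop column. Blocks do not interleave, so it suffices to show that all are proper. Otherwise, choose an improper block $X$ whose first and last columns are as close as possible. Let $C_j$ and $C_k$, $j<k$, be consecutive among its columns. A block with a column strictly between them has all its columns there, and is therefore proper.

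We show that $C_j$ pushes. The column $C_{j+1}$ is idle. In the first hyperedge of (H7), follow a path from $F_{h,j+1}$ to $\vN$, and stop at its first vertex in $\{\vN,\vW\}\cup A$. That vertex is not $\vN$, because all earlier ones lie in $S\cup R_h$. The image $Y$ of the path in $G'$ is connected, contains $C_{j+1}$, and avoids all blocks. Since $Y$ does not interleave with $X$, the path ends in a column strictly between $C_j$ and $C_k$. By the definition of $A$, this is $C_{i+1}$ for a push column $C_i$ with $j\le i<k$. If $i>j$, then $C_i$ forms a proper block with some $C_{i'}$. We get $j+1<i<i+1<i'$, so this block interleaves with $Y$. Hence $i=j$.

Symmetrically, the second hyperedge of (H7) shows that $C_k$ pops. No column both pushes and pops, so $X$ has exactly two columns and is proper, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}

We use the sets of Construction~\ref{cons}, which can clearly be listed within the stated time. Part (i) is Lemma~\ref{lem:complete}.

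For (ii), Lemmas~\ref{lem:letters}, \ref{lem:tape}, and~\ref{lem:stack} give a run whose tableau consists of the tiles of the fields. The fields are nonempty and partition $Z$. So the tableau contains exactly the tiles of $\nu$, each at most as often as $\nu$ does. The sets $R_i\cup C_j$ are connected and pairwise intersecting, and fewer than $\min\{h,\ell\}$ vertices cannot meet them all. They thus form a bramble of order at least $\min\{h,\ell\}$, which forces treewidth at least $\min\{h,\ell\}-1$ \cite{ST}.

For (iii), the hyperedges (H1) show that $\vN,\vW,\vE$ have no twins and that twins of vertices in $S$ lie in $S$. By (H2), twin tile vertices have the same row and column letters. Passing to a reduct therefore preserves admissibility.\qed

\section{Supplement: Outerplanar supports need fewer twins}

For $r=1$, the gluing operation of \cite{wfsf} gives a much better bound than Theorem~\ref{thm:kernel}.

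\begin{theorem}\label{thm:outer}
$\psi(m,1)\le2^{O(m)}$.
\end{theorem}

\begin{proof}
Let $G$ be an outerplanar support of a reduct with the fewest vertices. We may assume that $G$ is maximal outerplanar and has at least four vertices. A vertex of degree two has adjacent neighbors, so deleting it disconnects no hyperedge. By minimality, it has no twin in $G$. Hence the tree of inner faces has at most $2^m$ leaves. It is thus a union of at most $2^{m+1}$ paths.

The edges of such a path correspond to chords $u_iv_i$ of $G$. These define separations $(A_i,B_i)$ with $A_i\cap B_i=\{u_i,v_i\}$ and $A_1\subsetneq A_2\subsetneq\cdots$. As $u_iv_i$ is an edge, each hyperedge is connected within $G[A_i]$ and within $G[B_i]$.

If the path has more than $8^m$ edges, then there are $i<j$ such that $u_i$ and $u_j$ have the same type, $v_i$ and $v_j$ have the same type, and $A_i$ and $A_j$ contain the same set of types. Glue $G[A_i]$ to $G[B_j]$ by identifying $u_i$ with $u_j$ and $v_i$ with $v_j$. The result is outerplanar, smaller than $G$, and contains all types. A hyperedge that meets both $A_i$ and $B_j$ contains $u_i$ or $v_i$, so it remains connected. This contradicts minimality. Thus $G$ has $O(16^m)$ vertices.
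\end{proof}

\section{Conclusion}

Deleting twins yields kernels of size $2^{2^{\Theta(mr)}}$, whereas arbitrary kernels achieve $2^{O(mr)}$. Two questions remain. First, we do not know whether $\psi(m,2)$ and $\psi(m,3)$ are doubly exponential. Our construction needs four layers: the vertex $\vN$, two rows, and the set $S$. Second, Corollary~\ref{cor:opt} shows that kernels must be exponential in $m$, but we have proved the dependence on $r$ to be optimal only for kernels that delete twins. It would be interesting to know whether some kernel has size $2^{O(m)}r^{O(1)}$.

\end{document}
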